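\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rp}{\boldsymbol{\eta}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Duality and multipliers for general rough noise]{Pathwise duality and Lagrange multipliers for control with general rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider rough differential equations with controlled drift, driven by an arbitrary adapted geometric rough path. The duality formula of Rogers type, proved for Brownian motion by Diehl, Friz and Gassiat, is extended to this setting without any Markov, semimartingale or moment assumption on the noise. We also obtain a duality of Davis--Burstein type that needs no concavity. For $C^{1,\beta}$ data, $\beta>0$, and additive or (fractional) Brownian noise, an optimal Lagrange multiplier is shown to exist, although the noise may be degenerate and the value function non-smooth. This can fail for $C^1$ data. Finally, we determine the drifts for which the original Davis--Burstein formula holds for all gains.
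\end{abstract}

\subjclass{Primary 93E20; Secondary 60L20, 49N15}
\keywords{Stochastic control, duality, rough paths, Lagrange multipliers}
\maketitle

\section{Introduction}

A stochastic optimization problem can be read as a family of deterministic problems, tied together by the requirement that decisions be adapted. In classical work on convex problems in discrete time, Rockafellar and Wets \cite{RW} attached a Lagrange multiplier to this constraint; see also \cite{PP}, and \cite{BP} for continuous time. For a concave gain $J$, such a multiplier is a process $\lambda$ with $\E[\lambda_t|\F_t]=0$ and
\begin{equation*}
\sup_{\nu\text{ adapted}}\E[J(\nu)]=\E\Big[\sup_\mu\Big\{J(\mu)+\int_0^T\langle\lambda_t,\mu_t\rangle dt\Big\}\Big].
\end{equation*}
Concavity is usually lost when the control acts through a nonlinear equation
\begin{equation*}
dX=b(X,\mu)dt+\sigma(X)\circ dB .
\end{equation*}
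Davis and Burstein \cite{DB} treated this case by letting $\lambda$ depend on the state. Rogers \cite{R}, in discrete time, used martingale penalties instead.

Diehl, Friz and Gassiat \cite{DFG} placed both ideas in the framework of rough paths.\footnote{Theorem numbers in \cite{DFG} refer to the first arXiv version.} If every penalty with non-negative mean under adapted controls is allowed, then duality is immediate, since one may penalize by $V-J$, where $V$ is the value. The substance of the theory lies in the concrete classes of penalties that suffice. Their main result \cite[Theorem 14]{DFG} is
\begin{equation}\label{eq:DFG}
V=\inf_{h\in C^{1,2}_b}\E\Big[\sup_\mu\big\{J(\mu)-M^h(\mu)\big\}\Big],
\end{equation}
where $M^h$ is the pathwise version of the martingale part of $h(t,X_t)$. The infimum is attained if the value function is smooth. They also revisit the multiplier of Davis and Burstein \cite[Theorem 20]{DFG}. That result requires $C^5$ coefficients, ellipticity, a smooth optimal feedback in the interior of the control set, and a pathwise concavity condition which is hard to check.

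Formula \eqref{eq:DFG} has since been extended in several ways. Controlled diffusion coefficients are treated by Henry-Labord\`ere, Litterer and Ren \cite{HLR} through time discretization, and directly by Bank and de Feo \cite{BD}. Bank, Dause, de Feo and Friz \cite{BDDF} allow random coefficients on Wiener space. In \cite{BD,BDDF} the dual optimum is shown to be attained when the value function is smooth. Otherwise duality is derived from an approximation by smooth super- or subsolutions, which is known under suitable regularity assumptions. All of these works concern Brownian noise. An analogue of the duality principle of \cite{DFG} for Gaussian rough paths is recorded in \cite[Proposition 5.6]{ICC}, and numerical methods are developed in \cite{LY}.

In this paper the noise is any adapted geometric rough path, the filtration is general and the coefficients may be random. \textbf{Section \ref{sec:flow}} rewrites the problem along the flow of the noise. \textbf{Section \ref{sec:duality}} contains three contributions.

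(I) Duality holds for \emph{every} such noise, with explicit martingale penalties and also with bounded multipliers that act linearly on the drift (Theorem \ref{thm:duality}).

(II) An \emph{optimal} multiplier exists if the drift is $C^{1,\beta}$ and the gains are $C^{1,\beta}$ or semiconvex, under a moment condition which covers Brownian motion and fractional Brownian motion with $H>1/4$, and which is not needed for additive noise (Theorem \ref{thm:existence}). We assume no concavity, no ellipticity, no smoothness of the value function and no existence of optimal controls. The range $\beta>0$ is sharp: the result is false for $C^1$ data (Theorem \ref{thm:counter}).

(III) For Brownian noise and under mild non-degeneracy conditions, the original Davis--Burstein formula holds for all gains if and only if the drift is affine in the control (Theorem \ref{thm:DB}).

The main work is in (II). It rests on a result, proved in the Appendix, which represents a semiconvex adapted field as the conditional expectation of an anticipating field that is Lipschitz in $L^p$, in time as well as in space. As in \cite{DFG}, and in contrast to \cite{HLR,BD,BDDF}, only the drift is controlled.

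\section{Notation}

Let $(\Omega,\F,(\F_t)_{t\le T},\P)$ satisfy the usual conditions, with $\F=\F_T$. Let $\rp$ be an adapted random geometric $\alpha$-H\"older rough path over $\R^d$, where $\alpha\in(0,\frac12]$; see \cite{FV} for the terminology. We fix deterministic vector fields $\sigma_1,\dots,\sigma_d\in\mathrm{Lip}^\gamma(\R^e)$ with $\gamma>1/\alpha$. If $\alpha\le\frac13$ we ask for $\gamma>1/\alpha+1$. The extra derivative serves only to solve the state equation.

The control space $U$ is a separable metric space. We write $\M$ for the measurable maps $[0,T]\to U$, with the separable topology of convergence in measure, and $\A$ for the progressively measurable $U$-valued processes.

The drift $b_t(x,u)$ and the running gain $f_t(x,u)$ are progressively measurable, and continuous in $(x,u)$. The terminal gain $g(x)$ is $\F$-measurable. Throughout, $b,f,g$ are bounded, $b$ is Lipschitz in $x$, and $f,g$ are locally uniformly continuous in $x$. These and all later conditions on the coefficients are meant uniformly in $(t,u,\omega)$.

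We fix an initial point $x_0$ and a smooth probability density $K$ supported in the unit ball of $\R^e$. Constants $C$ are deterministic and may change from line to line.

\section{Control along the flow of a rough path}\label{sec:flow}

For $\mu\in\M$ consider
\begin{equation}\label{eq:RDE}
dX_t=b_t(X_t,\mu_t)dt+\sigma(X_t)d\rp_t,\qquad X_0=x_0,
\end{equation}
and put
\begin{equation*}
J(\mu)=\int_0^Tf_t(X_t,\mu_t)dt+g(X_T),\qquad V=\sup_{\nu\in\A}\E[J(\nu)].
\end{equation*}
We write $X^\mu$ when the control has to be shown.

\subsection{Flow decomposition}
Let $\phi_t$ be the flow of $d\phi=\sigma(\phi)d\rp$, and set
\begin{equation*}
\hat b_t(y,u)=D\phi_t(y)^{-1}b_t(\phi_t(y),u),\qquad \hat f_t(y,u)=f_t(\phi_t(y),u),\qquad \hat g=g\circ\phi_T .
\end{equation*}
We use the following known deterministic facts.

\begin{proposition}\label{prop:flow}
\begin{enumerate}
\item[(i)] If $\gamma>1/\alpha+k-1$, then $\phi$ is a flow of $C^k$-diffeomorphisms. The derivatives of $\phi_t$ and $\phi_t^{-1}$ of orders $1,\dots,k$ are jointly continuous, and bounded in terms of $\sigma$ and the $1/\alpha$-variation of $\rp$.
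\item[(ii)] Equation \eqref{eq:RDE} has a unique solution from every initial time and point. It is Lipschitz in the initial point, uniformly in $\mu$, in the initial time, and over bounded sets of rough paths.
\item[(iii)] $X$ solves \eqref{eq:RDE} if and only if $Y_t=\phi_t^{-1}(X_t)$ solves
\begin{equation}\label{eq:ODE}
\dot Y_t=\hat b_t(Y_t,\mu_t),\qquad Y_0=x_0.
\end{equation}
\end{enumerate}
\end{proposition}

Part (i) is \cite[Proposition 11.11]{FV}. For $\alpha>\frac13$, part (ii) is \cite[Theorem 26]{DFG}; see \cite{FHL} for time-dependent drifts. In this case, comparison of the Euler expansions shows that solutions are characterized by
$X_t=\phi_t\phi_s^{-1}(X_s)+\int_s^tb_r(X_r,\mu_r)dr+o(t-s)$,
and (iii) follows on applying $\phi_t^{-1}$. For $\alpha\le\frac13$, the field $\hat b$ is Lipschitz in $y$ by (i). We then take (iii) as the definition of a solution, and (ii) follows from Gronwall's lemma.

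By uniqueness and the Arzel\`a--Ascoli theorem, $\mu\mapsto Y^\mu$ is continuous. Hence all suprema over $\M$ below are suprema over a countable dense set, and are measurable. For $\nu\in\A$ the process $Y^\nu$ is adapted.

\subsection{The value field}
Let $J_t(y,\mu)=\int_t^T\hat f_s(Y_s,\mu_s)ds+\hat g(Y_T)$, where $Y$ solves the equation in \eqref{eq:ODE} from $Y_t=y$. For $s\le t$ and $Y$ started from $Y_s=y$,
\begin{equation}\label{eq:cocycle}
J_s(y,\mu)=\int_s^t\hat f_r(Y_r,\mu_r)dr+J_t(Y_t,\mu).
\end{equation}

\begin{definition}
A random variable $\kappa\ge1$ with moments of all orders \emph{dominates} the problem if $|J_t(y,\mu)|$, $|\hat b|$ and $|D\phi_t^{-1}|$ are bounded by $\kappa$, and $J_t(y,\mu)$ is $\kappa$-Lipschitz in $t$ and in $y$, for all $\mu$. We write $\kappa_t=\E[\kappa|\F_t]$.
\end{definition}

By \eqref{eq:cocycle}, a Lipschitz bound in $t$ follows from the other bounds. In particular, if $f,g$ are Lipschitz and the H\"older norm of $\rp$ is bounded, then a constant dominates the problem.

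\begin{lemma}\label{lem:value}
Let $\kappa$ dominate the problem. Then $v_t(y)=\esssup_{\nu\in\A}\E[J_t(y,\nu)|\F_t]$ has a version that is bounded by $\kappa_t$ and $\kappa_t$-Lipschitz in $y$. It satisfies $v_T=\hat g$, $\E[v_0(x_0)]=V$ and
\begin{equation}\label{eq:drift}
\big|\E[v_t(y)|\F_s]-v_s(y)\big|\le\kappa_s(t-s),\qquad s\le t.
\end{equation}
If $\nu\in\A$ and $Z$ is an adapted process with $\kappa$-Lipschitz paths, then
\begin{equation}\label{eq:super}
v_t(Z_t)+\int_0^tf^{Z,\nu}_sds,\qquad\text{where }
f^{Z,\nu}_s=\hat f_s(Z_s,\nu_s)-\kappa_s|\dot Z_s-\hat b_s(Z_s,\nu_s)|,
\end{equation}
is a supermartingale.
\end{lemma}

\begin{proof}
We compute conditional expectations of $J_t(\cdot,\nu)$ with its regular conditional law on $C(\R^e)$. For fixed $t$, choose a sequence $(\nu^k)$ that realizes the essential supremum at all rational $y$, and put
\begin{equation}\label{eq:version}
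v_t=\sup_k\E[J_t(\cdot,\nu^k)|\F_t].
\end{equation}
This version has the stated bounds, and it majorizes $\E[J_t(\cdot,\nu)|\F_t]$ for every $\nu$. Let $\xi$ be $\F_t$-measurable and $\eps>0$. Pasting the $\nu^k$ along an $\F_t$-measurable partition gives a control $\nu'$, arbitrary before time $t$, with $\E[J_t(\xi,\nu')|\F_t]\ge v_t(\xi)-\eps$. This proves $\E[v_0(x_0)]=V$ and, since $|J_t-J_s|\le\kappa(t-s)$, also \eqref{eq:drift}.

Next apply \eqref{eq:cocycle}, with initial points on $Z$, on the intervals of a partition of $[s,t]$. The fields $\hat b,\hat f$ are locally uniformly continuous in $y$, uniformly in $(t,u)$. Letting the mesh tend to zero, we obtain for all $\mu$
\begin{equation*}
J_s(Z_s,\mu)\ge J_t(Z_t,\mu)+\int_s^t\big(\hat f_r(Z_r,\mu_r)-\kappa|\dot Z_r-\hat b_r(Z_r,\mu_r)|\big)dr .
\end{equation*}
Use $\nu$ before time $t$ and the control $\nu'$ belonging to $\xi=Z_t$ afterwards, and condition on $\F_s$. This proves the last claim.
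\end{proof}

\section{Duality results for general rough noise}\label{sec:duality}

Let $\mathcal H$ be the class of random fields
\begin{equation*}
h_t(x)=\sum_{i=1}^nN^i_t\,\psi_i(\phi_t^{-1}(x)),
\end{equation*}
where $n\ge1$, the $N^i$ are bounded c\`adl\`ag martingales and $\psi_i\in C_c^\infty(\R^e)$. For $h\in\mathcal H$ put
\begin{equation*}
M^h(\mu)=h_T(X_T^\mu)-h_0(x_0)-\int_0^T\langle Dh_t(X^\mu_t),b_t(X^\mu_t,\mu_t)\rangle dt .
\end{equation*}
Let $\Lambda$ be the class of bounded measurable maps $\lambda:[0,T]\times\R^e\times\Omega\to\R^e$ that are continuous in $x$ and satisfy $\E[\lambda_t(x)|\F_t]=0$ for all $t,x$.

\begin{theorem}\label{thm:duality}
Under the assumptions of Section 2,
\begin{align*}
V&=\inf_{h\in\mathcal H}\E\Big[\sup_{\mu\in\M}\big\{J(\mu)-M^h(\mu)\big\}\Big]\\
&=\inf_{\lambda\in\Lambda}\E\Big[\sup_{\mu\in\M}\Big\{J(\mu)+\int_0^T\langle\lambda_t(X^\mu_t),b_t(X^\mu_t,\mu_t)\rangle dt\Big\}\Big].
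\end{align*}
\end{theorem}

\begin{remark}
The penalty in \eqref{eq:DFG} contains one more term, the generator of the noise applied to $h$. A general rough path has no generator. None is needed here, because $h_t\circ\phi_t$ is a martingale.

Identity \eqref{eq:parts} below shows that a martingale penalty differs from a Lagrange penalty by a centred random variable which does not depend on the control. For linear-quadratic problems with additive noise this was noticed in \cite[Proposition 24]{DFG}.
\end{remark}

\begin{proof}
For $\nu\in\A$, integration by parts gives $M^h(\nu)=\sum_i\int_0^T\psi_i(Y^\nu_t)dN^i_t$, which is centred. The Lagrange penalty is centred as well, because $X^\nu_t$ is $\F_t$-measurable. So both infima are at least $V$.

For the converse, let $H$ be a Sobolev space $H^m(\R^e)$ that embeds into $C^1_b$. For a bounded c\`adl\`ag $H$-valued martingale $N$ and a Lipschitz path $Z$ put
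\begin{align}
I_t(N,Z)&=N_t(Z_t)-N_0(Z_0)-\int_0^t\langle DN_s(Z_s),\dot Z_s\rangle ds\nonumber\\
&=(N_t-N_0)(Z_0)+\int_0^t\langle D(N_t-N_s)(Z_s),\dot Z_s\rangle ds.\label{eq:parts}
\end{align}
The same identity on subintervals shows that $I(N,Z)$ is a martingale if $Z$ is adapted with bounded speed.

\emph{Step 1.} Suppose that a constant $\kappa$ dominates the problem. We adapt Krylov's method of shaking the coefficients \cite{Kr}, on which \eqref{eq:DFG} also rests. Let $\chi\in C_c^\infty$ be equal to $1$ on the ball $O$ of radius $2\kappa T+2$ about $x_0$, and put
\begin{equation*}
v^\eps_t(y)=\chi(y)\int v_t(y+\eps z)K(z)dz .
\end{equation*}
This is a bounded $H$-valued process, and $\|\E[v^\eps_t-v^\eps_s|\F_s]\|_H\le C_\eps(t-s)$ by \eqref{eq:drift}. For each dyadic grid $(t_i)$, consider the process equal to $\E[v^\eps_{t_{i+1}}-v^\eps_{t_i}|\F_{t_i}]/(t_{i+1}-t_i)$ on $[t_i,t_{i+1})$. These processes have a weak limit point $a$ in $L^2(dt\otimes\P;H)$, which is bounded and progressively measurable. We have $v_t^\eps=\E[v^\eps_T-\int_t^Ta_sds|\F_t]$ for dyadic $t$, and then for all $t$ by \eqref{eq:drift}. Thus, up to a modification, $v^\eps_t=N_t+\int_0^ta_sds$ with a bounded c\`adl\`ag martingale $N$. For every Lipschitz path $Z$,
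\begin{equation}\label{eq:ito}
v^\eps_t(Z_t)=v^\eps_0(Z_0)+I_t(N,Z)+\int_0^t\big(a_s(Z_s)+\langle Dv^\eps_s(Z_s),\dot Z_s\rangle\big)ds.
\end{equation}
Define
\begin{equation*}
\rho^\eps_t=\sup_{y\in O,\,|z|\le\eps,\,u\in U}\big\{\kappa|\hat b_t(y+z,u)-\hat b_t(y,u)|+|\hat f_t(y+z,u)-\hat f_t(y,u)|\big\}.
\end{equation*}
This tends to zero boundedly as $\eps\to0$.

Fix $s$, $u$, and $y$ with $|y-x_0|\le\kappa T+1$. Let $Z=y$ on $[0,s]$ and $\dot Z=\hat b(Z,u)$ afterwards. Apply \eqref{eq:super} to $Z+\eps z$ and average over $z$. It follows that $v^\eps_t(Z_t)+\int_s^t(\hat f_r(Z_r,u)-\rho^\eps_r)dr$ is a supermartingale on $[s,T]$. By \eqref{eq:ito} it is the sum of a martingale and an absolutely continuous process, and the latter must be non-increasing. Let $(s,y,u)$ run through a countable dense set and use continuity in $(y,u)$. We find that almost surely, for almost every $t$,
\begin{equation*}
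a_t(y)+\langle Dv^\eps_t(y),\hat b_t(y,u)\rangle+\hat f_t(y,u)\le\rho^\eps_t\qquad\text{for all }|y-x_0|\le\kappa T,\ u\in U.
\end{equation*}
Inserting $Z=Y^\mu$ in \eqref{eq:ito} now gives
\begin{equation}\label{eq:gap}
\E\Big[\sup_\mu\{J(\mu)-I_T(N,Y^\mu)\}\Big]\le V+2\kappa\eps+\E\int_0^T\rho_t^\eps dt .
\end{equation}

\emph{Step 2.} In the general case, let $\tau$ be the infimum of the times $t$ at which the H\"older norm of $\rp$ on $[0,t]$ exceeds $R$, with $\inf\emptyset=T$. Modify the problem as follows. Stop $\rp$ at $\tau$, mollify $f,g$ in $x$, set $b$ and $f$ to zero after $\tau$, and set $g$ to zero on $\{\tau<T\}$. If $R$ is large and the mollification is fine enough, the new gain $J'$ makes $\E\sup_\mu|J-J'|$ as small as we like.

A constant dominates the new problem, so Step 1 applies to it. Its value field vanishes from time $\tau$ on if $\tau<T$. Hence $N-N_{\cdot\wedge\tau}$ is a continuous martingale of finite variation, and is zero. The new trajectories are $Y^\mu_{\cdot\wedge\tau}$, and \eqref{eq:parts} gives $I_T(N,Y^\mu_{\cdot\wedge\tau})=I_T(N,Y^\mu)$. So for the original problem too, the left side of \eqref{eq:gap} can be brought arbitrarily close to $V$.

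\emph{Step 3.} Approximate $N_T$ in $L^1(\F_\tau;H)$ by a simple random variable $N'_T$ with values in $C_c^\infty$, and let $N'_t=\E[N'_T|\F_t]$. Since $\dot Y^\mu$ is uniformly bounded before $\tau$, \eqref{eq:parts} yields
\begin{equation*}
\E\sup_\mu|I_T(N-N',Y^\mu)|\le C\,\E\|N_T-N'_T\|_H .
\end{equation*}
The field $h_t=N'_t\circ\phi_t^{-1}$ belongs to $\mathcal H$, and $M^h(\mu)=I_T(N',Y^\mu)$. This proves the first formula. The field $\lambda_t=-D[(N'_T-N'_t)\circ\phi_t^{-1}]$ vanishes after $\tau$, so it is bounded and belongs to $\Lambda$. The second formula now follows from \eqref{eq:parts}.
\end{proof}

\subsection{Existence of an optimal multiplier}

The proof above gives no bound on the multipliers as $\eps\to0$. We now obtain such a bound, and an optimal multiplier.

Let $\varpi$ be a non-zero concave modulus of continuity with $\int_0^1\varpi(r)r^{-1}dr<\infty$, for instance $\varpi(r)=r^\beta$ with $0<\beta\le1$. We call $\psi$ \emph{semiconvex with constant $c$} if
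\begin{equation}\label{eq:sc}
\psi\Big(\sum_i\theta_iy_i\Big)\le\sum_i\theta_i\psi(y_i)+c\,r\varpi(r)
\end{equation}
for every $r>0$ and every convex combination of points at mutual distances at most $r$. Examples are convex functions and $C^{1,\varpi}$ functions, that is, functions whose derivative has modulus $C\varpi$. Inequality \eqref{eq:sc} is stable under averages and suprema.

Let $n(\rp)$ be the least number of intervals into which $[0,T]$ can be cut so that $\rp$ has $1/\alpha$-variation at most one on each. Consider the conditions:
\begin{enumerate}
\item[(S1)] In the variable $x$, the drift is $C^{1,\varpi}$, and $f,g$ are Lipschitz and semiconvex.
\item[(S2)] Either $\sigma$ is constant, or $\gamma>1/\alpha+2$ and $\E[e^{c\,n(\rp)}]<\infty$ for all $c$.
\end{enumerate}
By Cass, Litterer and Lyons \cite{CLL}, these exponential moments are finite for Brownian motion and for fractional Brownian motion with Hurst index $H>1/4$, with $\alpha$ slightly below $H\wedge\frac12$.

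We allow multipliers that are affine in the drift. For $1<p<\infty$, let $\Lambda_p$ consist of the measurable maps $\lambda=(\lambda^0,\lambda^1):[0,T]\times\R^e\times\Omega\to\R\times\R^e$ such that
\begin{equation*}
\|\lambda\|_p:=\sup_{t,\xi}\|\lambda_t(\xi)\|_{L^p}<\infty\qquad\text{and}\qquad\E[\lambda_t(\xi)|\F_t]=0,
\end{equation*}
where $t\in[0,T]$ and $\xi$ runs through all $\F_t$-measurable points of $\R^e$. The corresponding penalty is
\begin{equation*}
P^\lambda(\nu)=\int_0^T\big(\lambda^0_t(X^\nu_t)+\langle\lambda^1_t(X^\nu_t),b_t(X^\nu_t,\nu_t)\rangle\big)dt .
\end{equation*}
It is centred for each $\nu\in\A$. Therefore
\begin{equation}\label{eq:weak}
V\le\E\Big[\esssup_{\nu\in\A}\big\{J(\nu)+P^\lambda(\nu)\big\}\Big].
\end{equation}
We call $\lambda$ \emph{optimal} if equality holds.

\begin{theorem}\label{thm:existence}
Assume (S1) and (S2), and let $1<p<\infty$. Then $\Lambda_p$ contains an optimal multiplier $\lambda^*$.

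Moreover, its mollifications $\lambda^\eps$ in the variable $y=\phi_t^{-1}(x)$ are bounded in $\Lambda_p$, uniformly in $\eps$. Almost surely, $P^{\lambda^\eps}$ is defined and continuous on all of $\M$, and
\begin{equation*}
V\le\E\Big[\sup_{\mu\in\M}\big\{J(\mu)+P^{\lambda^\eps}(\mu)\big\}\Big]\le V+C\eps .
\end{equation*}
\end{theorem}

\begin{remark}
The essential supremum in \eqref{eq:weak} is the formulation used in \cite{BD,BDDF}. If the penalty is continuous on $\M$, it coincides with the pathwise supremum over $\M$. We need it because $\lambda^*$ is only measurable. We do not know whether $\lambda^*$ can be chosen bounded, or such that one null set serves for all controls.
\end{remark}

The assumptions enter through the following lemma.

\begin{lemma}\label{lem:kappa}
Under (S1) and (S2) there is a dominating $\kappa$ such that $\hat b,\hat f$ are $\kappa$-Lipschitz in $y$ and every $J_t(\cdot,\mu)$ is semiconvex with constant $\kappa$.
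\end{lemma}

\begin{proof}
Cut $[0,T]$ into $n=n(\rp)$ intervals as above. If $\sigma$ is constant, take $n=1$. Within one interval, the flow of the noise and its inverse have derivatives of orders one to three bounded by a constant, by Proposition \ref{prop:flow}(i). The drift transformed by this flow is therefore bounded in $C^{1,\varpi}$. By Gronwall's lemma, the derivative of the flow of \eqref{eq:RDE} within the interval is bounded by $C$ and has modulus $C\varpi$.

Since $\varpi(Cr)\le C\varpi(r)$ for $C\ge1$, a composition $F$ of at most $2n$ such maps obeys the same bounds with $C^n$ in place of $C$, after enlarging $C$. In the notation of \eqref{eq:sc},
$|F(\sum\theta_iy_i)-\sum\theta_iF(y_i)|\le C^nr\varpi(r)$.
So $g\circ F$ and $f_t(F(\cdot),u)$ are Lipschitz and semiconvex, with constants of the form $C^n$. The lemma follows with $\kappa=C^n$ and $C$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
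Take $\kappa$ from Lemma \ref{lem:kappa} and $q>\max(e+1,4p)$. We first remove the randomness of the constants by a change of measure. Let $d\mathbb Q=\kappa\,d\P/\E[\kappa]$. By Lemma \ref{lem:value}, formula \eqref{eq:version} and Bayes' rule, the field $v_t/\kappa_t$ satisfies the hypotheses of Theorem \ref{thm:lift} under $\mathbb Q$. Let $\tilde W$ be the field given by that theorem with exponent $q$, and put $W=\kappa\tilde W$. Since $\P\le C\mathbb Q$, Bayes' rule and H\"older's inequality give, under $\P$,
\begin{equation*}
W_T=\hat g,\qquad \E[W_s(\xi)|\F_s]=v_s(\xi),\qquad\|W_t(\xi+z)-W_s(\xi)\|_{L^{q/2}}\le C(t-s+|z|)
\end{equation*}
for $s\le t$, $z\in\R^e$ and $\F_s$-measurable $\xi$.

Let $\ell$ be the space-time gradient of $W$ from Theorem \ref{thm:chain}. By a monotone class argument, cf.\ \cite{SY}, there is a jointly measurable $\bar\ell$ with $\bar\ell_t(\xi)=\E[\ell_t(\xi)|\F_t]$ for all $t$ and all $\F_t$-measurable $\xi$. Put $\hat\lambda=\bar\ell-\ell$ and
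\begin{equation}\label{eq:back}
\lambda^{*}_t=\big(\hat\lambda^0_t\circ\phi_t^{-1},\ (D\phi_t^{-1})^{T}\,\hat\lambda^1_t\circ\phi_t^{-1}\big).
\end{equation}
Then $\lambda^*\in\Lambda_p$ by H\"older's inequality, and $P^{\lambda^*}(\nu)=\int_0^T\langle\hat\lambda_t(Y^\nu_t),(1,\dot Y^\nu_t)\rangle dt$.

Let $\nu\in\A$, $z\in\R^e$ and $Z=Y^\nu+z$. Conditioning the chain rule \eqref{eq:chain} shows that
\begin{equation*}
v_t(Z_t)-\int_0^t\langle\bar\ell_s(Z_s),(1,\dot Z_s)\rangle ds
\end{equation*}
is a martingale. Subtract it from \eqref{eq:super}. We see that $\int_0^t(\langle\bar\ell_s(Z_s),(1,\dot Z_s)\rangle+f_s^{Z,\nu})ds$ is a continuous supermartingale of finite variation, so it is non-increasing. Using \eqref{eq:chain} once more, we get
\begin{equation}\label{eq:key}
\hat g(Z_T)+\int_0^Tf_t^{Z,\nu}dt+\int_0^T\langle\hat\lambda_t(Z_t),(1,\dot Z_t)\rangle dt\le W_0(x_0+z)\qquad\text{a.s.}
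\end{equation}
For $z=0$ this says $J(\nu)+P^{\lambda^*}(\nu)\le W_0(x_0)$. Since $\E[W_0(x_0)]=V$, the multiplier $\lambda^*$ is optimal.

Now let $\hat\lambda^\eps_t(y)=\int\hat\lambda_t(y+\eps z)K(z)dz$ if $\hat\lambda_t$ is locally integrable, and $\hat\lambda^\eps_t=0$ otherwise. Define $\lambda^\eps$ from $\hat\lambda^\eps$ as in \eqref{eq:back}. Minkowski's inequality bounds $\lambda^\eps$ in $\Lambda_p$, uniformly in $\eps$. Almost surely $\hat\lambda$ is locally integrable in $(t,y)$, and then $P^{\lambda^\eps}$ is continuous on $\M$ by dominated convergence. For fixed $\mu\in\M$, replace $z$ by $\eps z$ in \eqref{eq:key} and average. This gives
\begin{equation*}
J(\mu)+P^{\lambda^\eps}(\mu)\le\int W_0(x_0+\eps z)K(z)dz+\eps\kappa\Big(1+T+\int_0^T\kappa_tdt\Big)\qquad\text{a.s.}
\end{equation*}
By continuity and separability this holds for all $\mu$ simultaneously. The right side has expectation at most $V+C\eps$.
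\end{proof}

\subsection{Example I, a problem with $C^1$ data and no optimal multiplier}

The integral condition on $\varpi$ cannot be dropped from Theorem \ref{thm:existence}.

\begin{theorem}\label{thm:counter}
There is a problem with $e=4$, $U=[-1,1]$, $\sigma=0$, $f=0$ and random coefficients $b,g$, such that:
\begin{itemize}
\item $b$ is linear in $u$ and does not depend on $x$;
\item $Dg$ is bounded and uniformly continuous, uniformly in $\omega$;
\item for no $p>1$ does $\Lambda_p$ contain an optimal multiplier.
\end{itemize}
\end{theorem}

In the construction the controller first chooses a number $a$, and then records its digits in three further coordinates. The gain is a sum of $n$ oscillating functions of $a$ with independent signs. The recording allows this gain to be a Lipschitz function of the terminal state, with a constant independent of $n$. A multiplier, however, has to compensate all $n$ slopes at once.

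\begin{proof}
\emph{Step 1: a problem with $n$ scales.} Fix $n\ge2$ and unit vectors $\theta_k^\pm\in\R^3$, $1\le k\le n$, any three of which are linearly independent. Let $\vartheta>0$ be the least distance from one of them to the plane spanned by two others. A constant $A\ge2/\vartheta$, depending only on $n$ and $\vartheta$, is chosen in Step 2. Take an even integer $m\ge8n^2A^n$, and put
\begin{equation*}
\delta_k=m^{k-n-1}\quad(0\le k\le n),\qquad t_1=1,\qquad t_{k+1}=t_k+A^k\delta_k,\qquad T=2.
\end{equation*}
Then $t_k-1\le nA^n\delta_{k-1}$, and in particular $t_{n+1}<2$. The filtration reveals independent symmetric signs $\eps_k$ at the times $t_k$, $k\le n$. Write $\theta_k=\theta_k^{\eps_k}$. The state $(y,z)\in\R\times\R^3$ starts at zero. It moves by $\dot y=u$ on $[0,1)$ and by $\dot z=u\theta_k$ on $[t_k,t_{k+1})$, and all other velocities are zero.

Every $a\in S:=\delta_0\mathbb Z\cap[0,\delta_n)$ has a unique expansion $a=\sum_{i=1}^nd_i(a)$ with $d_i(a)\in\delta_{i-1}\{0,\dots,m-1\}$. With $|a|_k=\operatorname{dist}(a,\delta_k\mathbb Z)$, define
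\begin{gather*}
c_k(a)=\sum_{i\le k}A^id_i(a)\theta_i,\qquad\Gamma(a)=\sum_{k=1}^n\eps_k|a|_k,\\
G(y,z)=\max_{a\in S}\big\{\Gamma(a)-10|y-a|-|z-c_n(a)|\big\}.
\end{gather*}

\emph{Step 2: $\E[G(X_T^\nu)]\le0$ for all $\nu\in\A$.} The final value $y$ of the first coordinate is deterministic. Let $z_k$ be the value of $z$ at time $t_{k+1}$, let $a$ be a maximizer in $G(y,z_n)$, and put $\rho_k=|z_k-c_k(a)|$. For given $k$, a prime denotes the value of a random variable after $\eps_k$ has been flipped. The flip changes neither $z_{k-1}$ nor the map $c_{k-1}$.

The vector $z_{k-1}-c_{k-1}(a)$ lies within $\rho_k$ of the line $\R\theta_k$, and $z_{k-1}-c_{k-1}(a')$ lies within $\rho_k'$ of $\R\theta'_k$. So $c_{k-1}(a)-c_{k-1}(a')$ lies within $\rho_k+\rho_k'$ of the plane spanned by $\theta_k^\pm$. Let $i<k$ be the largest index with $\Delta:=|d_i(a)-d_i(a')|\ne0$. The lower digits differ by less than $\delta_{i-1}\le\Delta$ in total. Hence $c_{k-1}(a)-c_{k-1}(a')$ is within $A^{i-1}\Delta$ of $\pm A^i\Delta\theta_i$, and $\rho_k+\rho'_k\ge\vartheta A^i\Delta/2$. Also $|a-a'|_{k-1}\le2\Delta$. Consequently
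\begin{equation}\label{eq:code}
\max\big\{|c_{k-1}(a)-c_{k-1}(a')|,\ A|a-a'|_{k-1}\big\}\le\frac4\vartheta(\rho_k+\rho'_k).
\end{equation}
If there is no such index $i$, the left side is zero.

It follows that $z_{k-1}-c_{k-1}(a)$ is within $C_\vartheta(\rho_k+\rho_k')$ of both lines. These are transversal, so $\rho_{k-1}\le C_\vartheta(\rho_k+\rho'_k)$ with a larger constant. Thus $\E[\rho_k]\le(2C_\vartheta)^{n-k}\E[\rho_n]$. By \eqref{eq:code} we can fix $A$, independently of $m$ and $\nu$, such that
\begin{equation}\label{eq:small}
\E|a-a'|_{k-1}\le\E[\rho_n]/n\qquad\text{for each }k.
\end{equation}

Let $\psi_k(s)=|s|_k\mathbf 1\{|s|_k\ge\delta_{k-1}/4\}$. For real $s,s'$ we have
\begin{equation*}
|s-s'|_k\le|s-s'|_{k-1}+2\psi_k(s)+2\psi_k(s'),\qquad\sum_k\psi_k(s)\le5|s|.
\end{equation*}
Indeed, if $|s|_k$ and $|s'|_k$ are both below $\delta_{k-1}/4$, then $|s-s'|_k=|s-s'|_{k-1}$. Otherwise $|s-s'|_k$ is at most twice the larger of them. For the second inequality, the terms with $\delta_k\le4|s|$ add up to at most $4|s|$, and at most one other term is non-zero. Take $s=a-y$ and $s'=a'-y$. Then
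\begin{equation*}
\E[\eps_k|a|_k]=\tfrac12\E[\eps_k(|a|_k-|a'|_k)]\le\tfrac12\E|a-a'|_{k-1}+2\E[\psi_k(a-y)].
\end{equation*}
Summing and using \eqref{eq:small} gives $\E[\Gamma(a)]\le\E[\rho_n]+10\E|a-y|$, as required.

For $a\in S$, call \emph{$a$-control} any control that reaches $y=a$ at time $1$ and then uses $u=d_k(a)/\delta_k$ on $[t_k,t_{k+1})$. It ends at $(a,c_n(a))$, where $G\ge\Gamma(a)$. Since $\E[\Gamma(a)]=0$, we must have $G(a,c_n(a))=\Gamma(a)$.

\emph{Step 3: optimal multipliers are large.} Put $\delta=\delta_0/100$. The function $G$ is bounded on the reachable set and Lipschitz, with absolute constants. Choose a random $g_n\in C_c^\infty(\R^4)$, with $C^1$-norm bounded by an absolute constant, such that $|g_n-G|\le\delta$ on the reachable set. Suppose that $\lambda\in\Lambda_p$ is optimal for the terminal gain $g_n$. We claim that
\begin{equation}\label{eq:large}
L:=2\|\lambda\|_p\ge c_p\sqrt n,
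\end{equation}
where $c_p>0$ depends only on $p$. We may assume $L\le n$.

Let $\Sigma$ be the essential supremum in \eqref{eq:weak}. By optimality and Step 2, $\E[\Sigma]\le\delta$. For an $a$-control $\nu$, the variable $\Sigma-J(\nu)-P^\lambda(\nu)$ is non-negative with mean at most $2\delta$. Hence
\begin{equation}\label{eq:sure}
\|\Sigma-\Gamma(a)-P^\lambda(\nu)\|_{L^1}\le3\delta .
\end{equation}
The integrand of $P^\lambda$ has $L^p$-norm at most $L$. Let $R(a)$ be the sum of $\Gamma(a)$ and the part of $P^\lambda(\nu)$ that is accumulated on $[1,2]$. It is the same for all $a$-controls.

If $a,a+\delta_0\in S$, there are an $a$-control and an $(a+\delta_0)$-control that agree on $[0,1-\delta_0]$. By \eqref{eq:sure}, $R(a+\delta_0)-R(a)$ is then the sum of a term with $L^p$-norm at most $2L\delta_0$ and a term with $L^1$-norm at most $6\delta$. Let $w_k(a)=\E[\eps_kR(a)]$. Khintchine's inequality in the exponent conjugate to $p$ gives
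\begin{equation}\label{eq:khin}
\sum_{k=1}^n|w_k(a+\delta_0)-w_k(a)|\le\big(C_pL\sqrt n+0.06\,n\big)\delta_0 .
\end{equation}
On the other hand, the integrand of $P^\lambda$ is orthogonal to $\eps_k$ after time $t_k$. Therefore
\begin{equation*}
\big|w_k(a)-|a|_k\big|\le L(t_k-1)\le n^2A^n\delta_{k-1}\le\delta_k/8 .
\end{equation*}
On $S$, the function $|\cdot|_k$ rises from $0$ to $\delta_k/2$ exactly $\delta_n/\delta_k$ times. So $w_k$ has total variation at least $\delta_n/4$. Summing \eqref{eq:khin} over $a$ yields $n/4\le C_pL\sqrt n+0.06\,n$, which proves \eqref{eq:large}.

\emph{Step 4.} Let an $\F_0$-measurable index take the value $j\ge1$ with probability $2^{-j}$. Given $j$, use the problem above with $n=64^j$ and terminal gain $2^{-j}g_n$. The gradients of these gains are uniformly continuous and tend to zero uniformly as $j\to\infty$, so they have a common modulus of continuity.

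Suppose that $\lambda\in\Lambda_p$ is optimal. Since \eqref{eq:weak} holds conditionally on each $j$, the multiplier $2^j\lambda$ is optimal for $g_n$ under the conditional law. Its norm under that law is at most $4^j\|\lambda\|_p$. By \eqref{eq:large}, $2\cdot4^j\|\lambda\|_p\ge c_p8^j$ for all $j$, a contradiction.
\end{proof}

\subsection{Example II, the formula of Davis--Burstein \cite{DB}}

We return to the setting of \cite{DFG}. Let $\rp=\mathbf B$ be the Stratonovich lift of Brownian motion in its own filtration, with $\alpha\in(\frac13,\frac12)$. Let $U$ be a compact convex subset of a Euclidean space, and let $b=b(x,u)$ and $\sigma$ be deterministic and of class $C_b^5$. The gains $f,g$ are deterministic, bounded and continuous, and $g$ is uniformly continuous. Then \eqref{eq:DFG} holds with
\begin{equation*}
M^h(\mu)=h(T,X_T)-h(0,x_0)-\int_0^T(\partial_t+L^{\mu_t})h(t,X_t)dt,
\end{equation*}
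where $L^u=b(\cdot,u)\cdot D+\frac12\sum_i(\sigma_i\cdot D)^2$.

Let $\Lambda_{DB}$ be the class of multipliers used in \cite[Theorem 20]{DFG}. It consists of the vector-valued maps $\lambda(t,x,\rp)$ that are bounded and uniformly continuous on bounded sets, and such that $\lambda(t,x,\mathbf B)$ is centred and depends only on the increments of $B$ after time $t$. The Davis--Burstein formula reads
\begin{equation}\label{eq:DB}
V=\inf_{\lambda\in\Lambda_{DB}}\E\Big[\sup_{\mu\in\M}\Big\{J(\mu)+\int_0^T\langle\lambda(t,X^\mu_t,\mathbf B),\mu_t\rangle dt\Big\}\Big].
\end{equation}

\begin{theorem}\label{thm:DB}
\begin{enumerate}
\item[(i)] If $b$ is affine in $u$, then \eqref{eq:DB} holds for all $f,g,x_0$. For arbitrary $b$ it holds once $\mu_t$ is replaced by $b(X^\mu_t,\mu_t)$ in the penalty.
\item[(ii)] Suppose that $0$ is an interior point of $U$ and that the matrix $\sigma(x)$ is non-zero for every $x$. If \eqref{eq:DB} holds for all $f,g,x_0$, then $b$ is affine in $u$.
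\end{enumerate}
\end{theorem}

\begin{proof}
(i) The penalties are centred under adapted controls, so $V$ is at most the infimum. Write $b(x,u)=b_0(x)+\tilde b(x,u)$, where $\tilde b(x,u)=b_1(x)u$ for the first assertion and $b_0=0$ for the second. Let $\Phi_{t,s}$ be the flow of $dX=b_0(X)dt+\sigma(X)d\rp$, and let $\mathcal L=\partial_t+b_0\cdot D+\frac12\sum_i(\sigma_i\cdot D)^2$.

For fixed $\omega$, all controlled trajectories lie in one compact set. By mollification and dominated convergence, we may therefore restrict \eqref{eq:DFG} to $h\in C_b^\infty$. As in \cite{DB}, we take the multiplier from a linear transport equation. Put
\begin{equation*}
W(t,x)=h(T,\Phi_{t,T}(x))-\int_t^T\mathcal Lh(s,\Phi_{t,s}(x))ds,\qquad\lambda=Dh-DW.
\end{equation*}
The field $\lambda$ depends only on the increments after $t$, and is uniformly continuous on bounded sets of $(t,x,\rp)$ by \cite[Chapter 11]{FV}. As in Lemma \ref{lem:kappa}, $\sup_{t,x}|\lambda|\le C^{n(\mathbf B)}$, which is integrable. It\^o's formula gives $\E[W(t,x)]=h(t,x)$, so $\lambda$ is centred.

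In the coordinates of the flow $\Phi_{0,t}$ one sees that $\frac d{dt}W(t,X_t)=\mathcal Lh+\langle DW,\tilde b\rangle$ along every controlled trajectory. Hence
\begin{equation*}
-M^h(\mu)=\int_0^T\langle\lambda(t,X_t),\tilde b(X_t,\mu_t)\rangle dt+h(0,x_0)-W(0,x_0).
\end{equation*}
The difference of the last two terms is centred and does not depend on $\mu$. Let $\pi_R$ be the projection onto the ball of radius $R$, and put $\lambda_R=\pi_R\lambda-\E[\pi_R\lambda]$. Then $\lambda_R\in\Lambda_{DB}$ and $\E\sup_{t,x}|\lambda_R-\lambda|\to0$. The claims follow from \eqref{eq:DFG}, with the multipliers $b_1^T\lambda_R$ and $\lambda_R$ respectively.

(ii) Fix $x_0$ and a finitely supported probability measure $\pi$ on $U$ with mean zero. Let $X^\pi$ be the diffusion with drift $\int b(\cdot,u)\pi(du)$, and let $X^0$ be the one with control $0$. For $h\in C_c^\infty(\R^e)$ take $g=h$ and $f=-L^uh$. Then $V=h(x_0)$.

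Approximate $\pi$ by rapidly oscillating deterministic controls. Their trajectories converge to $X^\pi$, their penalties converge to zero, and their gains converge to
\begin{equation*}
J^\pi=h(x_0)+\int_0^T\langle\sigma^TDh(X^\pi_t),dB_t\rangle .
\end{equation*}
So the right side of \eqref{eq:DB} is at least $\E[J^\pi\vee J(0)]$. Both variables have mean $V$, and thus \eqref{eq:DB} forces $J^\pi=J(0)$. By It\^o's isometry, $\sigma^TDh(X^\pi_t)=\sigma^TDh(X^0_t)$ for all $t$.

Let $h$ agree near $x_0$ with the monomials of degree one and two in turn, and choose $i$ with $\sigma_i(x_0)\ne0$. For small $t$ we obtain $\sigma_i(X^\pi_t)=\sigma_i(X^0_t)\ne0$, and the symmetric tensor product of this vector with $X_t^\pi-X_t^0$ vanishes. Thus $X^\pi=X^0$ up to a positive time, and $\int b(x_0,u)\pi(du)=b(x_0,0)$.

Now let $\pi'$ be any finitely supported probability measure on $U$, with mean $\bar u$. For small $\eps>0$, the measures $(\eps\pi'+\delta_{-\eps\bar u})/(1+\eps)$ and $(\eps\delta_{\bar u}+\delta_{-\eps\bar u})/(1+\eps)$ are centred and carried by $U$. Applying the last identity to both gives $\int b(x_0,u)\pi'(du)=b(x_0,\bar u)$.
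\end{proof}

\section{Appendix: anticipating lifts of adapted fields}

\begin{theorem}[Lipschitz lift]\label{thm:lift}
For $t\in[0,T]$ let $v_t:\R^e\to[-1,1]$ be an $\F_t$-measurable random function that is $1$-Lipschitz and semiconvex with constant $1$. Suppose that
\begin{equation}\label{eq:drift1}
|\E[v_t(y)|\F_s]-v_s(y)|\le t-s,\qquad s\le t.
\end{equation}
Then for every $p>e+1$ there is a continuous random field $W$ on $[0,T]\times\R^e$ such that
\begin{equation*}
W_T=v_T,\qquad\E[W_s(\xi)|\F_s]=v_s(\xi),\qquad\|W_t(\xi+z)-W_s(\xi)\|_{L^p}\le C(t-s+|z|)
\end{equation*}
for all $s\le t$, $z\in\R^e$ and $\F_s$-measurable $\xi$. The constant depends only on $p,e,T,\varpi$.
\end{theorem}

\begin{remark}
We obtain $W$ by adding to $v$ its future martingale increments, evaluated along an auxiliary flow. Essentially, this flow moves the graph of $v$ along its normals for a Minkowski metric. Such normal flows contract distances between convex spacelike hypersurfaces. This is a known Lorentzian analogue of the Busemann--Feller lemma; see e.g.\ \cite[Lemma 5.3]{BSS}. The negative sign in the metric is what absorbs the martingale increments. The passage to $L^p$ follows Burkholder's method of special functions \cite{Bu}.
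\end{remark}

\begin{proof}
\emph{Step 1: an extra variable.} For $\zeta=(y,r)\in\R^e\times(0,\infty)$ put $\check\psi(\zeta)=\int\psi(y+rz)K(z)dz$. If $\psi$ is $1$-Lipschitz and semiconvex with constant $1$, then $\check\psi$ is smooth and
\begin{equation}\label{eq:ext}
|\partial_r\check\psi|\le1,\qquad|\nabla\check\psi|^2\le2,\qquad\nabla^2\check\psi(y,r)\ge-C\varpi(r)/r .
\end{equation}
To see the last bound, restrict $\psi$ to the ball of radius $2r$ about $y$. By \eqref{eq:sc} it differs there from its convex envelope by at most $4r\varpi(4r)$. The extension of a convex function is jointly convex in $(y,r)$. The extension of the difference has second derivatives of size at most $Cr^{-2}\cdot r\varpi(r)$.

\emph{Step 2: the flow.} Fix a dyadic grid $(t_i)$. On $[t_i,t_{i+1})$ let $w_t$ interpolate linearly between $\check v_{t_i}$ and $\E[\check v_{t_{i+1}}|\F_{t_i}]$, and let $w_T=\check v_T$. Each $w_t$ satisfies \eqref{eq:ext}, and $|\partial_tw|\le1$ between grid times. The jumps $\Delta_i=w_{t_i}-w_{t_i-}$ are centred given $\F_{t_{i-1}}$.

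Let $L=8p+2\ge18$, and let $\mathbf e$ be the unit vector in the $r$-direction. Consider the ordinary differential equation
\begin{equation}\label{eq:normal}
\dot\zeta_t=\mathbf e-a_t(\zeta_t)\nabla w_t(\zeta_t),\qquad a=\frac{2-\partial_tw-\partial_rw}{L-|\nabla w|^2}\in\big[0,\tfrac14\big].
\end{equation}
We have $|\dot\zeta|\le\frac32$ and $\dot r\ge\frac12$, so solutions exist up to time $T$ and are unique. The coefficient $a$ is chosen so that, between grid times,
\begin{equation}\label{eq:along}
\frac d{dt}w_t(\zeta_t)=2-La_t(\zeta_t).
\end{equation}
For a grid time $s$ define
\begin{equation*}
\check W_s(\zeta)=\check v_s(\zeta)+\sum_{t_i>s}\Delta_i(\zeta_{t_i}),\qquad\text{where }\zeta_s=\zeta.
\end{equation*}
Since $\zeta_{t_i}$ is $\F_{t_{i-1}}$-measurable, $\E[\check W_s(\zeta)|\F_s]=\check v_s(\zeta)$.

\emph{Step 3: the two-point estimate.} Let $\zeta,\zeta'$ solve \eqref{eq:normal} from $\F_s$-measurable initial points at the grid time $s$. Put
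\begin{gather*}
h_t=\zeta_t-\zeta'_t,\qquad q_t=w_t(\zeta_t)-w_t(\zeta'_t),\qquad m_t=\sum_{s<t_i\le t}\big(\Delta_i(\zeta_{t_i})-\Delta_i(\zeta'_{t_i})\big),\\
Q_t=L|h_t|^2-q_t^2+\frac{m_t^2}{4p}.
\end{gather*}
Since $q^2\le2|h|^2$, we have
\begin{equation}\label{eq:Q}
Q\ge\tfrac12L|h|^2\qquad\text{and}\qquad Q\ge4pq^2+\frac{m^2}{4p}.
\end{equation}
On the segment from $\zeta_t$ to $\zeta'_t$ we have $r\ge(t-s)/2$. As $\varpi(r)/r$ is non-increasing, $\nabla^2w_t\ge-k_t$ on this segment, where $k_t=C\varpi(t-s)/(t-s)$. Write $a=a_t(\zeta_t)$ and $a'=a_t(\zeta'_t)$. Between grid times, \eqref{eq:normal} and \eqref{eq:along} give
\begin{equation*}
\dot Q=2L\Big[a\big(q-\langle\nabla w(\zeta),h\rangle\big)+a'\big(\langle\nabla w(\zeta'),h\rangle-q\big)\Big]\le L(a+a')k_t|h|^2\le k_tQ .
\end{equation*}

At a grid time $t_i$, the vector $h$ does not change, while $q$ and $m$ jump by the same amount. This amount is centred given $\F_{t_{i-1}}$. Regard $Q$ as a function of the size of the jump, on the interval where $q^2\le2|h|^2$. This interval contains zero and all possible jumps. On it, by \eqref{eq:Q},
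\begin{equation*}
Q''=\frac1{2p}-2\le-1,\qquad(Q')^2=4\Big(\frac m{4p}-q\Big)^2\le\frac2p\Big(4pq^2+\frac{m^2}{4p}\Big)\le\frac2pQ .
\end{equation*}
So $QQ''+(\frac p2-1)(Q')^2\le0$, which means that $Q^{p/2}$ is concave. Jensen's inequality gives $\E[Q_{t_i}^{p/2}|\F_{t_{i-1}}]\le Q_{t_i-}^{p/2}$. Altogether
\begin{equation*}
\E[Q_T^{p/2}|\F_s]\le\exp\Big(\frac p2\int_s^Tk_tdt\Big)Q_s^{p/2}\le C|h_s|^p .
\end{equation*}
This is where the integral condition on $\varpi$ is used. Now $\check W_s(\zeta_s)-\check W_s(\zeta_s')=q_s+m_T$, so this difference has conditional $p$-th moment at most $C|h_s|^p$.

For grid times $s\le t$, \eqref{eq:along} gives
\begin{equation*}
\check W_s(\zeta_s)=\check W_t(\zeta_t)-\int_s^t\big(2-La_u(\zeta_u)\big)du .
\end{equation*}
Combine this with the two-point estimate at time $t$ and the bound $|\dot\zeta|\le\frac32$. For all points $\zeta,\zeta'$ we obtain
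\begin{equation}\label{eq:cond}
\E\big[|\check W_t(\zeta')-\check W_s(\zeta)|^p\,\big|\,\F_s\big]\le C(t-s+|\zeta-\zeta'|)^p ,
\end{equation}
with $C$ independent of the grid.

\emph{Step 4: the limit.} On the grid of mesh $2^{-n}T$, let $W^n_t(y)=\check W_t(y,2^{-n})$. These variables are bounded in $L^p$, by \eqref{eq:cond} and $|\check W_T|\le1$. Along a subsequence they converge weakly, for all dyadic $t$ and rational $y$, to some $W_t(y)$. Conditional expectations and the convex bound \eqref{eq:cond} pass to weak limits. Hence, for such arguments,
\begin{equation}\label{eq:limit}
\begin{gathered}
W_T=v_T,\qquad\E[W_s(y)|\F_s]=v_s(y),\\
\E\big[|W_t(y')-W_s(y)|^p\,\big|\,\F_s\big]\le C(t-s+|y-y'|)^p .
\end{gathered}
\end{equation}
Since $p>e+1$, Kolmogorov's criterion extends $W$ to a continuous field. Approximating times from above and using \eqref{eq:drift1}, we see that \eqref{eq:limit} holds for all arguments. This gives the assertions for countably valued $\F_s$-measurable $\xi$. The general case follows by continuity, Fatou's lemma and uniform integrability.
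\end{proof}

The laws of the controlled trajectories need not be dominated by one measure. A gradient of $W$ that is defined only almost everywhere is therefore not enough, and we need the following version.

\begin{theorem}[Chain rule]\label{thm:chain}
Let $p\ge2$, and let $W$ be a continuous random field with
$\|W_t(\xi+z)-W_s(\xi)\|_{L^p}\le C(t-s+|z|)$
for all $s\le t$, $z\in\R^e$ and $\F_s$-measurable $\xi$. Then there is a measurable map $\ell:[0,T]\times\R^e\times\Omega\to\R^{1+e}$ with the following properties. The variables $\ell_t(\xi)$, with $\xi$ being $\F_t$-measurable, are bounded in $L^p$. For every adapted process $Z$ with Lipschitz paths, almost surely,
\begin{equation}\label{eq:chain}
W_t(Z_t)=W_0(Z_0)+\int_0^t\langle\ell_s(Z_s),(1,\dot Z_s)\rangle ds,\qquad t\in[0,T].
\end{equation}
\end{theorem}

\begin{proof}
Set $W_t=W_T$ for $t\ge T$. Let $r_j=2^{-j^2}$, and let $W^j_t(y)$ be the average of $W_{t+r_js}(y+r_jz)$ against a smooth probability density supported in $\{0<s<1,\ |z|<1\}$. Write $\nabla$ for the space-time gradient. At points $(t,\xi)$ with $\F_t$-measurable $\xi$,
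\begin{equation}\label{eq:moll}
\|W^j-W\|_{L^p}\le Cr_j,\qquad\|\nabla W^j\|_{L^p}\le C,\qquad\|\nabla^2W^j\|_{L^p}\le C/r_j .
\end{equation}
Define
\begin{equation*}
\ell^n=\frac1n\sum_{j=1}^n\nabla W^j,\qquad S_n=\frac1n\sum_{j=1}^n|\nabla W^j|^2,\qquad S=\liminf_nS_n.
\end{equation*}
At each $(t,y,\omega)$ with $S<\infty$, choose a subsequence along which $S_n\to S$ and $\ell^n$ converges. Since $|\ell^n|^2\le S_n$, this is possible, and the choice can be made measurably \cite{KS}. Let $\ell$ be the limit, and put $\ell=0$ where $S=\infty$. Then $|\ell|^2\le S$, and Fatou's lemma gives the moment bound.

Fix $Z$. By truncating $\dot Z$ we may assume that $\beta=(1,\dot Z)$ is bounded by a constant. Let $F,F_j,G_j$ be the values of $W,W^j,\nabla W^j$ along $(t,Z_t)$. Then $\dot F_j=\langle G_j,\beta\rangle$ is bounded in $L^2(dt\otimes\P)$, and $F_j\to F$ uniformly in $t$. So $F$ is almost surely absolutely continuous, with $\dot F\in L^2(dt\otimes\P)$.

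Let $\Pi_j$ denote averaging in time over the dyadic intervals of length $s_j=2^{-j^2-j}T$. We decompose
\begin{align*}
\dot F_j={}&\Pi_{j-1}\dot F+\Pi_{j-1}(\dot F_j-\dot F)+\big(\langle G_j,\Pi_j\beta\rangle-\Pi_j\dot F_j\big)\\
&+(\Pi_j-\Pi_{j-1})\dot F_j+\langle G_j,\beta-\Pi_j\beta\rangle .
\end{align*}
All limits below hold $dt\otimes\P$-almost everywhere. The first term tends to $\dot F$. By \eqref{eq:moll}, the second and third terms have $L^2$-norms at most $Cr_j/s_{j-1}$ and $Cs_j/r_j$. Both bounds are of order $2^{-j}$, so these terms tend to zero. The fourth terms form an $L^2$-bounded martingale difference sequence on $[0,T]\times\Omega$, so their Ces\`aro means tend to zero. The $n$-th Ces\`aro mean of the last terms is at most
\begin{equation*}
S_n(t,Z_t)^{1/2}\Big(\frac1n\sum_{j\le n}|\beta-\Pi_j\beta|^2\Big)^{1/2}
\end{equation*}
in absolute value. The second factor tends to zero. The first stays bounded along the chosen subsequence, because $S(t,Z_t)<\infty$ by Fatou's lemma. Hence $\langle\ell_t(Z_t),\beta_t\rangle=\dot F_t$ almost everywhere, which is \eqref{eq:chain}.
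\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} K. Back and S. R. Pliska, The shadow price of information in continuous time decision problems, \emph{Stochastics} 22 (1987), 151--186.

\bibitem{BDDF} P. Bank, J. R. Dause, F. de Feo and P. K. Friz, Duality for stochastic control with non-Markovian random coefficients, arXiv:2609.05101.

\bibitem{BD} P. Bank and F. de Feo, Duality methods in stochastic optimal control, arXiv:2602.17823.

\bibitem{BSS} F. Bonsante, A. Seppi and P. Smillie, Completeness of convex entire surfaces in Minkowski 3-space, arXiv:2207.10019.

\bibitem{Bu} D. L. Burkholder, Boundary value problems and sharp inequalities for martingale transforms, \emph{Ann. Probab.} 12 (1984), 647--702.

\bibitem{CLL} T. Cass, C. Litterer and T. Lyons, Integrability and tail estimates for Gaussian rough differential equations, \emph{Ann. Probab.} 41 (2013), 3026--3050.

\bibitem{DB} M. H. A. Davis and G. Burstein, A deterministic approach to stochastic optimal control with application to anticipative control, \emph{Stochastics Stochastics Rep.} 40 (1992), 203--256.

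\bibitem{DFG} J. Diehl, P. K. Friz and P. Gassiat, Stochastic control with rough paths, \emph{Appl. Math. Optim.} 75 (2017), 285--315; arXiv:1303.7160.

\bibitem{FHL} P. K. Friz, A. Hocquet and K. L\^e, Rough stochastic differential equations, arXiv:2106.10340.

\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{HLR} P. Henry-Labord\`ere, C. Litterer and Z. Ren, A dual algorithm for stochastic control problems: applications to uncertain volatility models and CVA, \emph{SIAM J. Financial Math.} 7 (2016), 159--182.

\bibitem{ICC} A. Iannucci, D. Crisan and T. Cass, Pathwise optimal control and rough fractional Hamilton--Jacobi--Bellman equations for rough-fractional dynamics, arXiv:2411.05488.

\bibitem{KS} Yu. Kabanov and C. Stricker, A teachers' note on no-arbitrage criteria, \emph{S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. 1755, Springer, 2001, 149--152.

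\bibitem{Kr} N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, \emph{Probab. Theory Related Fields} 117 (2000), 1--16.

\bibitem{LY} M. Lauri\`ere and J. Yang, Dual approaches to stochastic control via SPDEs and the pathwise Hopf formula, arXiv:2604.08155.

\bibitem{PP} T. Pennanen and A.-P. Perkki\"o, Shadow price of information in discrete time stochastic optimization, \emph{Math. Program.} 168 (2018), 347--367.

\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets, Nonanticipativity and $L^1$-martingales in stochastic optimization problems, \emph{Math. Programming Stud.} 6 (1976), 170--187.

\bibitem{R} L. C. G. Rogers, Pathwise stochastic optimal control, \emph{SIAM J. Control Optim.} 46 (2007), 1116--1132.

\bibitem{SY} C. Stricker and M. Yor, Calcul stochastique d\'ependant d'un param\`etre, \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978), 109--133.

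\end{thebibliography}

\end{document}
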